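\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}
\title{Stability of time-dependent motions of a rigid body\\ of arbitrary shape in a viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid body moves freely in a Navier-Stokes fluid that fills the rest of $\R^3$. Nontrivial motions of this system have been known to be stable only when the body is a ball. For a body of any shape we prove that a basic motion $u_b$, steady or not, is asymptotically stable under small $L^3$ disturbances if $\jx u_b$ is small in $L^q\cap L^\infty$ for some finite $q$. Every small steady or time-periodic self-propelled motion has this property. We also decide the scale-critical case $q=\infty$: the theorem remains true for a ball in a non-rotating frame, and it is false in a frame that rotates with the body. The proofs rest on $L^q$-$L^r$ estimates for a non-autonomous linear problem, in which the gradient decays at the rate of the heat semigroup for all exponents.
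\end{abstract}

\section{Introduction}

This paper deals with the stability of small motions of a rigid body that moves freely in a viscous incompressible fluid. Our starting point is the work of Hishida \cite{Hi24}, who proved that small time-dependent motions of a ball are stable. We remove the restriction on the shape, and we examine basic motions with the scale-critical decay $|x|^{-1}$.

Let $B_R$ be the open ball of radius $R$ about the origin in $\R^3$. The body $B\subset B_1$ is a domain with smooth connected boundary and $\int_Bx\,dx=0$. It has constant density $\rho>0$, mass $m=\rho|B|$ and tensor of inertia $J$. The fluid has unit density and viscosity and occupies $\Omega=\R^3\setminus\overline B$. The fluid velocity $u$, the pressure $\mathsf p$ and the translational and angular velocities $\eta,\omega$ of the body satisfy
\begin{equation}\label{NS}
\begin{split}
&\partial_tu+(u-\eta-\kappa\,\omega\times x)\cdot\nabla u+\kappa\,\omega\times u=\Delta u-\nabla\mathsf p+f_0,\quad \dv u=0\quad\text{in }\Omega,\\
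&u|_{\partial\Omega}=\eta+\omega\times x+u_*,\qquad u\to0\quad\text{as }|x|\to\infty,\\
&m(\eta'+\kappa\,\omega\times\eta)+\int_{\partial\Omega}\mathbb S\nu=f_1,\qquad
J\omega'+\kappa\,\omega\times J\omega+\int_{\partial\Omega}x\times\mathbb S\nu=f_2 .
\end{split}
\end{equation}
Here $\mathbb S=2Du-\mathsf p\mathbb I$, $Du$ is the symmetric gradient, and the unit normal $\nu$ points into $B$. The value $\kappa=1$ corresponds to a frame fixed in the body, which we use for a general shape. If $B=B_1$ one may also take $\kappa=0$, a frame that follows the center without rotating; this is the setting of \cite{Hi24}. The tangential velocity $u_*$ and the external forces $f_0,f_1,f_2$ are prescribed in the chosen frame, and are the same for the basic and the disturbed motion. A motion is self-propelled if the external forces vanish \cite{Ga99}.

For a general shape, earlier stability results concern the rest state. After the local theory of Galdi and Silvestre \cite{GS}, Cumsille and Takahashi \cite{CT} obtained global solutions for small $H^1$ data. Galdi \cite{Ga23} proved decay for such data, and Maity and Tucsnak \cite{MT} found decay rates in a maximal regularity setting; see \cite{MP} for the present state of the $L^2$ theory. Ervedoza, Maity and Tucsnak \cite{EMT} established $L^q$-$L^r$ estimates for the linearization at rest, for any shape, and deduced the $L^3$ stability of a ball at rest. Hishida \cite{Hi24} extended the latter to basic motions that are H\"older continuous in time, with $u_b$ small in $L^{q_0}\cap L^\infty$, $q_0<3$, and $\nabla u_b$ small in $L^3$. His disturbances satisfy
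\[
\|u\|_\infty+\|\nabla u\|_r+|\eta|+|\omega|=o(t^{-1/2}),\qquad 3\le r<\infty .
\]
He leaves three questions open: general shapes, scale-critical basic motions, and the optimality of the rate $t^{-3/2q}$ for the gradient of the linear flow from $L^q$ to $L^r$, $r>3$. In the recent paper of Hishida and Jin \cite{HJ} on the slip condition, the nonlinear theory is still confined to a ball and the optimality is again left open.

We answer these questions as follows. The gradient has the rate of the heat semigroup for all $r\le\infty$ (Theorem \ref{th-lin}). For any shape, a basic motion is stable in $L^3$ if $\jx u_b$ is small in $L^q\cap L^\infty$ with $q<\infty$, and a further condition on $\nabla u_b$ gives $\|\nabla u\|_\infty+|\omega|=o(t^{-1})$ (Theorem \ref{th-stab}). For $L^3$ data this is new even at the rest state. The hypotheses are verified for all small steady and time-periodic self-propelled motions (Theorem \ref{th-per}). The endpoint $q=\infty$ is allowed if $\kappa=0$ and is not allowed if $\kappa=1$ (Theorems \ref{th-stab} and \ref{th-end}).

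A general shape produces two terms with unbounded coefficients, $(\omega\times x)\cdot\nabla u$ and $(\omega\times x)\cdot\nabla u_b$. We put the first into the linear operator, which then depends on the unknown motion. The second can be treated as a perturbation because $\omega$ decays faster than $\eta$. The reason is that a free body follows a uniform stream without disturbing it, so that it reacts only to the gradient of the ambient flow. That the absence of a net force might improve the gradient estimate was suggested in \cite[Remark 2.2]{Hi24}. We use the monolithic formulation of \cite{Sil,TT}. Gluing a whole space flow to a flow near the body is a standard device in exterior problems \cite{Iw,Hi20}; we do it by solving a Volterra equation for a localized source. The nonlinear argument follows Kato \cite{Ka}, with an endpoint estimate in the spirit of Meyer \cite{Me} and Yamazaki \cite{Ya}.

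Section \ref{s-res} states the results. The evolution operator is constructed in Section \ref{s-evo} and its decay is proved in Section \ref{s-dec}. Section \ref{s-stab} proves stability, Section \ref{s-end} gives the counterexample, and Section \ref{s-per} treats self-propelled motions.

\section{Main results}\label{s-res}

\subsection{Monolithic formulation}

We write $\|\cdot\|_q$ and $\|\cdot\|_{q,\infty}$ for the norms of $L^q(\R^3)$ and weak $L^q$, and $[\cdot]_\alpha$ for the H\"older seminorm on $\R^3$. Also $\jx=(1+|x|^2)^{1/2}$ and $(a\otimes c):\nabla\phi=a\cdot(c\cdot\nabla\phi)$. Integrals without a domain are over $\R^3$, and $P_0$ is the Helmholtz projection on $\R^3$.

For $1<q<\infty$ let $X_q$ be the space of solenoidal $U\in L^q(\R^3)$ that are rigid on $B$, that is, $U|_B=\eta_U+\omega_U\times x$. Set $\cE=X_q\cap C_0^\infty(\R^3)$, $\varrho=\rho\chi_B+\chi_\Omega$ and $\langle U,\phi\rangle_\rho=\int\varrho\,U\cdot\phi$. We use two known facts, both valid for any shape.

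\begin{enumerate}
\item[(F1)] $\cE$ is dense in $X_q$, and $X_q^*=X_{q'}$ under $\langle\cdot,\cdot\rangle_\rho$ \cite[Proposition 3.1]{Hi24}. Hence there is a bounded map $\PP:L^q\to X_q$ with $\langle\PP f,\phi\rangle_\rho=\int f\cdot\phi$ for $\phi\in X_{q'}$. (It is the projection of $f/\varrho$.)
\item[(F2)] The fluid-structure operator $A$ has domain $\{U\in X_q\cap W^{1,q}(\R^3);\,U|_\Omega\in W^{2,q}(\Omega)\}$. It satisfies $\langle AU,\phi\rangle_\rho=\int\nabla U:\nabla\phi$ for $\phi\in\cE$, and $\|U\|_{W^{2,q}(\Omega)}\le C(\|AU\|_q+\|U\|_q)$. The semigroup $S(t)=e^{-tA}$ is bounded analytic on every $X_q$, and $\|S(t)U\|_r\le Ct^{-(3/q-3/r)/2}\|U\|_q$ for $1<q\le r<\infty$. See \cite{EMT} and \cite[Section 2.2]{Hi24}.
\end{enumerate}

For a rigid field $Z=a+b\times x$ put $\|Z\|=|a|+|b|$ and
\[
\cL_ZU=b\times U-Z\cdot\nabla U,\qquad
\cB_Z(U,\phi)=-\int U\cdot\cL_Z\phi+(m-|B|)(b\times\eta_U)\cdot\eta_\phi .
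\]
The operator $\cL_Z$ and the form $\cB_Z$ are skew-symmetric. Given a bounded measurable $Z=Z(t)$, called the frame, our linear problem is
\begin{equation}\label{lin}
\frac d{dt}\langle U,\phi\rangle_\rho+\int\nabla U:\nabla\phi+\cB_Z(U,\phi)=\int(f\cdot\phi+F:\nabla\phi)\qquad(\phi\in\cE),
\end{equation}
and we look for solutions with
\begin{equation}\label{class}
U\in C([s,\infty);X_q),\qquad \nabla U\in L^\infty_{\rm loc}((s,\infty);L^q).
\end{equation}

To a solution of \eqref{NS} associate $U=u\chi_\Omega+(\eta+\omega\times x)\chi_B$ and $Z_U=\eta_U+\kappa\,\omega_U\times x$. Since $(u-Z_U)\cdot\nu=0$ on $\partial\Omega$, integration by parts gives, for $\phi\in\cE$,
\begin{equation}\label{weak}
\begin{split}
\frac d{dt}\langle U,\phi\rangle_\rho&+2\int_\Omega DU:D\phi+\cB_{Z_U}(U,\phi)+\Gamma(\omega_U)\cdot\omega_\phi\\
&=\int U\otimes U:\nabla\phi+\int_\Omega f_0\cdot\phi+f_1\cdot\eta_\phi+f_2\cdot\omega_\phi,
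\end{split}
\end{equation}
where $\Gamma(\omega)=(1-1/\rho)\,\omega\times J\omega$. For $c,d\in\R^3$ the tensor field
\[
\mathcal H(c,d)=\nabla(-\Delta)^{-1}\big[\chi_B\big(c/|B|+\rho(J^{-1}d)\times x\big)\big]
\]
satisfies $\int\mathcal H:\nabla\phi=c\cdot\eta_\phi+d\cdot\omega_\phi$ and $|\mathcal H|\le C(|c|+|d|)\jx^{-2}$. Therefore $\cB_Z(U,\phi)=\int F_Z[U]:\nabla\phi$ with
\[
F_Z[U]=U\otimes Z-(b\times x)\otimes U+\mathcal H\big((m-|B|)\,b\times\eta_U,0\big).
\]

Let $U_b=u_b\chi_\Omega+(\eta_b+\omega_b\times x)\chi_B$ be the basic motion and $U_b+U$ the disturbed one. From now on $\eta=\eta_U$ and $\omega=\omega_U$. Subtract the two equations \eqref{weak} and use $\int\eta\otimes U_b:\nabla\phi=0$. Then $U$ solves \eqref{lin} with $Z=Z_{U_b}+Z_U$, $f=0$ and
\begin{equation}\label{FU}
\begin{split}
F=F(U)={}&U\otimes U+(U-\eta+\kappa\,\omega\times x)\otimes U_b+U_b\otimes(U-\eta-\kappa\,\omega\times x)\\
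&-\mathcal H\big(\kappa(m-|B|)\,\omega\times\eta_b,\ \Gamma(\omega_b+\omega)-\Gamma(\omega_b)\big).
\end{split}
\end{equation}

\subsection{Statements}

\begin{theorem}\label{th-lin}
Let $Z$ be bounded and measurable, and $1<q<\infty$. For $U_0\in X_q$, problem \eqref{lin} with $f=F=0$ and $U(s)=U_0$ has a unique solution $U(t)=T(t,s)U_0$ in the class \eqref{class}. Define $G(t,s)$ by $\langle G(t,s)F,\phi\rangle_\rho=\int F:\nabla T(t,s)^*\phi$.

There is $\varepsilon_0=\varepsilon_0(B,\rho)>0$ such that, if $\sup_t\|Z(t)\|\le\varepsilon_0$, then
\begin{align}
\|\nabla^jT(t,s)U_0\|_r&\le C(t-s)^{-j/2-(3/q-3/r)/2}\|U_0\|_q,\label{T}\\
\|\nabla^jG(t,s)F\|_r&\le C(t-s)^{-(1+j)/2-(3/q-3/r)/2}\|F\|_q\label{G}
\end{align}
for $j=0,1$, all $r\in[q,\infty]$ and all $t>s$, with $C=C(B,\rho,q,r)$.
\end{theorem}

For $Z=0$ this improves the gradient estimate of \cite{EMT} when $r>3$. The improvement is false for the Stokes semigroup around a fixed body \cite{MS}. It carries over to the operator studied in \cite{Hi24}.

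\begin{corollary}\label{cor}
Let $B=B_1$, and let $T_b(t,s)$ be the Oseen-structure evolution operator of \cite[Theorem 2.1]{Hi24}, under the assumptions made there. If the quantity $\|U_b\|$ of that theorem is below a constant depending only on $q_0$ and $\rho$, then $T_b$ satisfies \eqref{T} with $j=1$ for $3\le r\le\infty$ and finite $q\in(1,r]$.
\end{corollary}

For the nonlinear problem fix $3/2<q_0<3<q<\infty$ and put $p=2q$. We assume that $U_b$ is measurable in $t$, solenoidal in $\R^3$ and rigid on $B$. Set
\[
\|U_b\|_*=\sup_t\big(\|\jx U_b\|_\infty+\kappa\|\jx U_b\|_q\big),\qquad
\|U_b\|_{**}=\sup_t\big\||U_b|+\jx|\nabla u_b|\chi_\Omega\big\|_{L^{q_0}\cap L^q}.
\]
Writing $T_Z,G_Z$ to show the frame, we study
\begin{equation}\label{mild}
U(t)=T_Z(t,0)U_0+\int_0^tG_Z(t,\tau)F(U(\tau))\,d\tau,\qquad Z=Z_{U_b}+Z_U .
\end{equation}
A \emph{mild solution} is a measurable solution of \eqref{mild} with values in $X_p$ such that $t^{1/2-3/2p}\|U\|_p+t^{1/2}\|U\|_\infty+|\eta|+|\omega|$ is bounded on bounded intervals and $t^{1/2}\|U\|_\infty\to0$ as $t\to0$.

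\begin{theorem}\label{th-stab}
Let $\kappa=1$ and $B$ be arbitrary, or let $\kappa=0$ and $B=B_1$. There are $\varepsilon,\delta,C>0$, depending only on $B,\rho,q,q_0$, with the following properties.
\begin{enumerate}
\item If $\|U_b\|_*\le\varepsilon$, $U_0\in X_3$ and $\|U_0\|_3\le\delta$, then there is a unique global mild solution. It tends to $U_0$ in $L^3+L^p$ as $t\to0$, and
\[
n_U(t):=t^{1/2-3/2p}\|U(t)\|_p+t^{1/2}\|U(t)\|_\infty+t^{1-3/2q}[U(t)]_{1-3/q}
\]
satisfies $n_U+|\eta|+|\omega|\le C\|U_0\|_3$ and $n_U(t)\to0$ as $t\to\infty$. In particular $|\eta|=o(t^{-1/2})$ and $|\omega|=o(t^{-1+3/2q})$.
\item If also $\|U_b\|_{**}\le\varepsilon$, then $U\in C([0,\infty);X_3)$ and, as $t\to\infty$,
\[
\|\nabla^jU(t)\|_r=o\big(t^{-(1+j)/2+3/2r}\big)\quad(j=0,1,\ 3\le r\le\infty),\qquad|\omega(t)|=o(t^{-1}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The mild solution satisfies \eqref{lin} with $F=F(U)$, the viscous term being read as $-\int U\cdot\Delta\phi$; see Section \ref{ss-dual}. It is H\"older continuous and rigid on $B$, so the no-slip condition holds pointwise. Under item 2 it belongs to the class \eqref{class} with exponent $3$. We assume no continuity of $U_b$ in time and do not discuss strong solutions.
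\end{remark}

For $\kappa=0$ the hypothesis of item 1 is the scale-critical bound $|U_b|\le\varepsilon/\jx$. The next theorem shows that for $\kappa=1$ no constants $\varepsilon,\delta$ exist under this bound alone.

\begin{theorem}\label{th-end}
Let $B=B_1$ and $\kappa=1$. For all $\varepsilon,\delta>0$ there is a steady solution $U_b$ of \eqref{NS}, with $u_*=0$ and suitable steady external forces, such that $\|\jx U_b\|_\infty\le\varepsilon$ and \eqref{mild} has a time-independent mild solution $U$ with $\|U\|_3\le\delta$ and $\omega_U\ne0$.
\end{theorem}

\subsection{Basic motions}

For periodic self-propelled motions the weighted hypotheses follow from unweighted ones. Steady motions are included, with $\mathsf T=1$.

\begin{theorem}\label{th-per}
There are $\varepsilon_1,C>0$, depending only on $B,\rho$, with the following property. Let $U_b$ be a weakly continuous $\mathsf T$-periodic solution of \eqref{weak} without external forces, and suppose that
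\[
\sup_t\big(\|U_b\|_{3,\infty}+\|U_b\|_\infty\big)\le\mu,\qquad(1+\mathsf T)\mu\le\varepsilon_1 .
\]
Then $|U_b|\le C\mu\jx^{-4/3}$, so that $\|U_b\|_*\le C\mu$ with $q=10$. If also $|\nabla u_b|\le\mu$ in $\Omega$, then $\|U_b\|_{**}\le C\mu$ with $q=10$ and $q_0=11/4$.
\end{theorem}

Thus every sufficiently small steady or periodic self-propelled motion of any body is asymptotically stable. Small steady motions of this kind are constructed in \cite{HST}. Potential flows give further examples, which need not be periodic. Let $u_b=\nabla\varphi$ be the decaying potential flow around the moving body and let $u_*$ be its slip velocity. The viscous stress $2\nabla^2\varphi$ exerts no force or torque, so \eqref{NS} reduces to Kirchhoff's equations, which conserve a positive definite energy. Since $\nabla^ju_b=O(|x|^{-3-j})$, all their small solutions satisfy both hypotheses of Theorem \ref{th-stab}.

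\begin{remark}
Some cases remain open for $\kappa=1$. We do not treat the wake of a body driven by a net force, which decays only like $|x|^{-1}$. For self-propelled motions that are not periodic, the smallness of $\|U_b\|_*$ remains a hypothesis. For $\kappa=0$, our weighted condition and the unweighted condition of \cite{Hi24} do not imply each other.
\end{remark}

\section{Construction of the evolution operator}\label{s-evo}

In this section and the next, $Z=a(t)+b(t)\times x$ and $\varepsilon=\sup_t\|Z\|\le K$. Constants may depend on $B,\rho,K$ and the exponents. We write $|v|_\circ=\|\nabla v\|_{C^2(\overline{B_2})}$.

\subsection{The whole space}

Define $Q=Q(t,s)\in SO(3)$ and $h=h(t,s)$ by $(\partial_tQ)x=Q(b\times x)$, $\partial_th=Qa$, with $Q=\mathbb I$ and $h=0$ at $t=s$. Put $\sigma=t-s$. The solution operator of $(\partial_t-\Delta+\cL_Z)v=0$ in $\R^3$ is
\[
(E(t,s)f)(x)=Q^\top(e^{\sigma\Delta}f)(Qx+h),\qquad|Q-\mathbb I|\le\varepsilon\sigma,\quad|h|\le\varepsilon\sigma .
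\]
Both $E$ and $\cL_Z$ commute with $P_0$. The kernel $K_\sigma$ of $e^{\sigma\Delta}P_0$ satisfies
\begin{equation}\label{ker}
|\nabla^jK_\sigma(x)|\le C(\sigma+|x|^2)^{-(3+j)/2}.
\end{equation}
So $EP_0$ obeys the $L^q$-$L^r$ estimates of the heat semigroup for $1\le q\le r\le\infty$ with $r>1$ and $q<\infty$.

\begin{lemma}\label{l-whole}
If $f=0$ in $B_3$ and $1\le q<\infty$, then
\[
|EP_0f|_\circ\le C(1+\sigma)^{-1/2-3/2q}\|f\|_q,\qquad
|(E-e^{\sigma\Delta})P_0f|_\circ\le C\varepsilon^{1/2}(1+\sigma)^{-3/2}\|f\|_1 .
\]
For general $f$ and $1<q<\infty$ we have $\|\jx\nabla EP_0f\|_q\le C\sigma^{-1/2}e^\sigma\|\jx f\|_q$.
\end{lemma}

\begin{proof}
Let $|x|\le2$ and $|y|\ge3$. Either $\varepsilon\sigma\le1/2$ and then $|Qx+h-y|\ge1/2$, or $\sigma\ge1/(2K)$. In both cases \eqref{ker} bounds the derivatives of order $1$ to $4$ of $K_\sigma$ at $Qx+h-y$ by $C(1+\sigma+|Qx+h-y|^2)^{-2}$. H\"older's inequality gives the first estimate. Together with the mean value theorem for $\varepsilon\sigma\le1/2$, this bounds the difference by $C\min\{1,\varepsilon\sigma\}(1+\sigma)^{-2}\|f\|_1$, which gives the second.

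For the last estimate, the rigid motion changes $\jx$ by a factor at most $C(1+\sigma)$. Use $\jx\le\langle y\rangle+|x-y|$ and Young's inequality, with $\|\nabla K_\sigma\|_1\le C\sigma^{-1/2}$ and $\||x|\nabla K_\sigma\|_l\le C\sigma^{-3/2l'}$. Here we choose a finite $l'>\max\{3,q'\}$, so that $\|f\|_{\tilde q}\le C\|\jx f\|_q$ for $1/\tilde q=1/q+1/l'$.
\end{proof}

\subsection{Two cut-off operators}

Let $\Sigma=\{3<|x|<4\}$. Take $\chi\in C_0^\infty(B_4)$ equal to $1$ near $\overline{B_3}$, and put
\[
\cC u=\chi u-\mathbb B(u\cdot\nabla\chi),
\]
where $\mathbb B$ is the Bogovskii operator on $\Sigma$ \cite[Section III.3]{Ga-b}. If $u$ is solenoidal in $\R^3$, so is $\cC u$. It equals $u$ on $B_3$ and vanishes outside $B_4$. Up to smooth multipliers and a smoothing operator of finite rank, $\mathbb B$ is a finite sum of Bogovskii operators of star-shaped domains, and these are pseudodifferential operators of order $-1$ \cite{CM}. Hence, for $i=0,1$ and $1<p<\infty$,
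\begin{equation}\label{bog}
\cC-\chi\ \text{ and }\ \cC^*-\chi\ \text{ map $W^{i,p}(\Sigma)$ boundedly into $W_0^{i+1,p}(\Sigma)$},
\end{equation}
where $\cC^*$ is the adjoint in the unweighted pairing.

Next take $\chi_1\in C_0^\infty(B_2)$ equal to $1$ near $\overline{B_1}$. For $y$ solenoidal and smooth near $\overline{B_2}$, put
\[
\cR y=\rot\Big(\chi_1\int_0^1\theta\,\big(y(\theta x)-y(0)\big)\,d\theta\times x\Big),\qquad\Pi y=y-\cR y .
\]
By Poincar\'e's formula, $\Pi y$ is solenoidal, equals the constant $y(0)$ near $\overline{B_1}$, and equals $y$ outside $B_2$. Moreover $\|\cR y\|_{C^i}\le C\|\nabla y\|_{C^i(\overline{B_2})}$.

\begin{lemma}\label{l-Pi}
If in addition $(\partial_t-\Delta+\cL_Z)y=0$ near $\overline{B_2}$, then
\[
(\varrho\,\partial_t-\Delta+\cL_Z)\Pi y+(\rho-1)\chi_B\,b\times y(0)=(\partial_t-\Delta+\cL_Z)y+R_Zy,
\]
where $R_Zy$ is linear in $y$, is supported in $\overline{B_2}$, and satisfies $\|R_Zy\|_\infty\le C|y|_\circ$.
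\end{lemma}

\begin{proof}
By the equation, $\partial_ty(0)+b\times y(0)=(\Delta y+a\cdot\nabla y)(0)$. Thus
\[
R_Zy=(\Delta-\cL_Z)\cR y-\cR(\Delta-\cL_Z)y+(\rho-1)\chi_B(\Delta y+a\cdot\nabla y)(0).
\]
The field $\nabla\cL_Zy$ contains only derivatives of $y$, so every term is bounded by $C|y|_\circ$.
\end{proof}

\subsection{Existence}\label{ss-ex}

Put $\gamma_\beta(t)=t^{-1/2}(1+t)^{1/2-\beta}$ and $\gamma=\gamma_{4/3}$. For convolution on $(0,\infty)$ we have
\begin{equation}\label{conv}
\gamma*\gamma_\beta\le C\gamma_\beta\qquad\text{uniformly in }1/2\le\beta\le4/3 .
\end{equation}
By (F2) and the Gagliardo-Nirenberg inequality, for $\sigma\le1$ the operator $S(\sigma)$ maps $X_p$ into $W^{1,p}$ with norm at most $C\sigma^{-1/2}$. If $p>3$, it maps $X_p$ into $W^{1,\infty}$ with norm at most $C\sigma^{-1/2-3/2p}$. Now let $f\in L^p$ be supported in $\overline{B_4}$. Using (F2) with $q$ near $1$ and $r$ large, we get
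\begin{equation}\label{led}
\|S(\sigma)\PP f\|_{W^{1,\infty}}\le C\sigma^{-4/3}\|f\|_p\ \ (\sigma\ge1),\qquad
\|S(\sigma)\PP f\|_{W^{1,p}(B_4)}\le C\gamma(\sigma)\|f\|_p\ \ (\sigma>0).
\end{equation}

\begin{proposition}\label{p-ex}
Let $1<q<\infty$ and $U_0\in X_q$. Problem \eqref{lin} with $f=F=0$ and $U(0)=U_0$ has a solution in the class \eqref{class} such that
\begin{align}
\|U(t)\|_q+t^{1/2}\|\nabla U(t)\|_q&\le Ce^{Ct}\|U_0\|_q,\label{loc1}\\
t^{1/2+3/2q}\|\nabla U(t)\|_\infty&\le Ce^{Ct}\|U_0\|_q&&\text{if }q>3,\label{loc2}\\
t^{1/2}\|\jx\nabla U(t)\|_q&\le Ce^{Ct}\|\jx\psi\|_q&&\text{if }U_0=\PP\psi .\label{loc3}
\end{align}
\end{proposition}

\begin{proof}
Step 1: the ansatz. For an unknown source $H(t)$ supported in $\overline{B_4}$, set
\[
W(t)=S(t)\cC U_0+\int_0^tS(t-\tau)\PP H(\tau)\,d\tau,\qquad w=P_0(1-\cC^*)W,
\]
\[
k=(1-\cC^*)H+[\Delta,\cC^*]W,\qquad k_0=(1-\cC^*)\cC U_0,\qquad g=(\cC^*-\cC)W .
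\]
The fields $k,k_0,g$ are supported in $\overline\Sigma$, and $W-\cC W=w+P_0g$. If $\phi\in C_0^\infty(\R^3)$ is solenoidal, then $(1-\cC)\phi$ belongs to $\cE$ and vanishes on $B_3$. Testing the equation of $W$ with it gives $(\partial_t-\Delta)w=P_0k$. Hence
\[
w(t)=e^{t\Delta}P_0k_0+\int_0^te^{(t-\tau)\Delta}P_0k\,d\tau .
\]
Define $v(t)=E(t,0)(1-\cC)U_0$ and
\[
z(t)=E(t,0)P_0k_0+\int_0^tE(t,\tau)P_0(k-\cL_Zg)\,d\tau,\qquad y=v+z-w .
\]
Then $y(0)=(1-\cC)U_0$ and
\[
(\partial_t-\Delta+\cL_Z)y=-\cL_Z(P_0g+w)=-\cL_Z(W-\cC W),
\]
which vanishes on $B_3$. The sources of $v,z,w$ vanish on $B_3$, so $y$ is smooth in $x$ near $\overline{B_2}$. We set
\begin{equation}\label{ans}
U=W+\Pi y=\cC W+P_0g-\cR y+v+z .
\end{equation}
Then $U(0)=U_0$. By Lemma \ref{l-Pi}, the left side of \eqref{lin} equals $\int(H+R_Zy)\cdot\phi+\cB_Z(\cC W,\phi)$. It therefore suffices to solve
\begin{equation}\label{volt}
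H=-R_Zy-\cL_Z\cC W-(\rho-1)\chi_B\,b\times\eta_W .
\end{equation}

Step 2: the equation for $H$. Let $p\in(1,\infty)$ be any exponent with $U_0\in L^p(B_4)$. Put
\[
N_0=\|U_0\|_q+\|U_0\|_{L^p(B_4)},\qquad\beta=\min\{1/2+3/2q,\,4/3\}.
\]
By \eqref{led} and \eqref{bog} we have $\|k_0\|_p\le CN_0$ and
\begin{equation}\label{Wk}
\|W\|_{W^{1,p}(B_4)}\le C\big(\gamma N_0+\gamma*\|H\|_p\big),\qquad
\|k\|_p+\|g\|_{W^{2,p}}\le C\big(\|H\|_p+\|W\|_{W^{1,p}(B_4)}\big).
\end{equation}
For the term $(\cC^*-\chi)\Delta W$ in $k$ we used the dual of \eqref{bog} with $i=0$. The difference $z-w$ consists of $(E-e^{\sigma\Delta})P_0$ applied to $k_0$ and $k$, and of $EP_0$ applied to $\cL_Zg$, where $\|\cL_Zg\|_1\le C\varepsilon\|g\|_{W^{1,p}}$. So Lemma \ref{l-whole} and \eqref{conv} give
\begin{equation}\label{yy}
|y|_\circ\le C\gamma_\beta N_0+C\varepsilon^{1/2}\,\gamma*\|H\|_p .
\end{equation}
Thus \eqref{volt} has the form $H=H_0+\mathcal KH$, where $\mathcal K$ is linear and independent of $U_0$, and
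\begin{equation}\label{K}
\|H_0\|_p\le C\gamma_\beta N_0,\qquad\|\mathcal KH\|_p\le C_p\,\varepsilon^{1/2}\,\gamma*\|H\|_p .
\end{equation}
For large $\lambda$, the map $\mathcal K$ is a contraction in the norm $\sup_te^{-\lambda t}t^{1/2}\|H\|_p$. Hence \eqref{volt} has a unique solution, which does not depend on $p$.

Step 3: the estimates. Take $p=q$. Then $\|H\|_q$ and the left sides of \eqref{Wk} and \eqref{yy} are at most $Ce^{Ct}t^{-1/2}\|U_0\|_q$. Insert this in \eqref{ans}, and use the smoothing estimates of $S$ for $W$ and those of $E$ for $v$ and $z$. This gives \eqref{class}, \eqref{loc1} and \eqref{loc2}.

For \eqref{loc3}, the terms $\cC W$ and $\cR y$ have bounded support, and $|\nabla P_0g|\le C\|g\|_1|x|^{-4}$ for $|x|\ge5$. The last estimate of Lemma \ref{l-whole} applies to $z$. It also applies to $v$. Indeed, testing with $(1-\cC)\phi$ shows that $P_0(1-\cC^*)U_0=P_0(1-\cC^*)\psi$, whence $(1-\cC)U_0=P_0[(1-\cC^*)\psi+(\cC^*-\cC)U_0]$.
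\end{proof}

\subsection{Backward problem and uniqueness}\label{ss-dual}

Fix $t$ and $\psi\in C_0^\infty(\R^3)$. Apply Proposition \ref{p-ex} in $X_{q'}$ with the frame $-Z(t-\cdot)$ and initial value $\PP\psi$, and reverse time. We obtain $\Phi(\tau)$, $\tau\le t$, with $\Phi(t)=\PP\psi$ and
\begin{equation}\label{back}
\frac d{d\tau}\langle\phi,\Phi\rangle_\rho=\int\nabla\phi:\nabla\Phi+\cB_Z(\phi,\Phi)\qquad(\phi\in\cE).
\end{equation}

\begin{lemma}\label{l-dual}
Let $U$ solve \eqref{lin} in the class \eqref{class}, with $(\tau-s)^{1/2}(\|f\|_q+\|\jx^{-1}F\|_q)$ bounded on $(s,t)$. Then
\[
\int U(t)\cdot\psi=\langle U(s),\Phi(s)\rangle_\rho+\int_s^t\!\!\int(f\cdot\Phi+F:\nabla\Phi)\,dx\,d\tau .
\]
\end{lemma}

\begin{proof}
The class $\cE$ is dense in $Y=\{\phi\in X_{q'};\,\jx\nabla\phi\in L^{q'}\}$ and in $Y_1=X_q\cap W^{1,q}$. To see this, cut off at infinity with a rescaled $\cC$, subtract an element of $\cE$ with the same rigid part, and approximate in $W_0^1(\Omega)$ by smooth solenoidal fields. On compact subintervals of $(s,t)$, the function $U$ is bounded in $Y_1$, and $\Phi$ is bounded in $Y$ by \eqref{loc3}. Hence \eqref{lin} holds for $\phi\in Y$ and \eqref{back} holds for $\phi\in Y_1$. Mollifying in time, we find $\frac d{d\tau}\langle U,\Phi\rangle_\rho=\int(f\cdot\Phi+F:\nabla\Phi)$. We reach the endpoints by continuity and \eqref{loc3}.
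\end{proof}

The lemma gives uniqueness. So $T(t,s)$ is well defined, is independent of $q$, and satisfies $T(t,\tau)T(\tau,s)=T(t,s)$. It also shows that $\Phi(s)=T(t,s)^*\PP\psi$, so the adjoint is an operator of the same kind as $T$. Thus $G(t,s)=T(t,\tau)G(\tau,s)$, the lemma is Duhamel's formula, and $G(t,s)F=-T(t,s)\PP\dv F$ if $\dv F$ lies in some $L^r$, $1<r<\infty$. By duality from \eqref{loc1} and \eqref{loc3},
\begin{equation}\label{Gw}
\|\jx^{-i}G(t,s)F\|_q\le C(t-s)^{-1/2}e^{C(t-s)}\|\jx^{-i}F\|_q\qquad(i=0,1).
\end{equation}

Let $\widetilde Z$ be another frame and $V(t)=T_{\widetilde Z}(t,s)U_0$. Then $V$ solves \eqref{lin} for the frame $Z$ with $F=F_{Z-\widetilde Z}[V]$. Hence
\begin{equation}\label{pert}
V(t)=T_Z(t,s)U_0+\int_s^tG_Z(t,\tau)F_{Z-\widetilde Z}[V(\tau)]\,d\tau .
\end{equation}
By density of smooth $F$ and \eqref{Gw}, the same holds for $V(t)=G_{\widetilde Z}(t,s)F$, $F\in L^q$, with first term $G_Z(t,s)F$.

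Finally, a fixed $\phi\in\cE$ solves the backward problem with a bounded, compactly supported force. So $\|\nabla(T(t,s)^*\phi-\phi)\|_{q'}=O((t-s)^{1/2})$, and $\langle G(t,s)F,\phi\rangle_\rho\to\int F:\nabla\phi$ as $t\downarrow s$. Since $G(\cdot,s)F$ solves the homogeneous problem for $t>s$, integration in $s$ shows that mild solutions satisfy \eqref{lin} with the viscous term written as $-\int U\cdot\Delta\phi$.

\section{Decay of the evolution operator}\label{s-dec}

\subsection{Proof of Theorem \ref{th-lin}}

We may take $s=0$. It suffices to prove \eqref{T} in the three cases
\[
(j,r)=(0,q),\qquad(j,r)=(1,q),\qquad(j,r)=(1,\infty)\text{ with }q>3 .
\]
The other cases follow from the Gagliardo-Nirenberg inequality and the semigroup property. Then \eqref{G} follows from \eqref{T} for $T^*$ by duality and $G(t,s)=T(t,\tau)G(\tau,s)$ with $\tau=(s+t)/2$.

On bounded time intervals, Proposition \ref{p-ex} gives the three cases and hence all of \eqref{T}. So we may assume $t\ge2$, and for $q<6$ we may replace $U_0$ by $U(1)\in X_q\cap X_6$. In Step 2 above take $K=1$ and $p=6$, and keep the notation $N_0,\beta$. By \eqref{K} and \eqref{conv} there is $\varepsilon_0$, independent of $q$, such that $\mathcal K$ has norm at most $1/2$ for $\sup_t\|H\|_6/\gamma_\beta$ when $\varepsilon\le\varepsilon_0$. Then
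\[
\|H\|_6+\|W\|_{W^{1,6}(B_4)}+\|k\|_6+\|g\|_{W^{2,6}}+|y|_\circ\le C\gamma_\beta N_0 .
\]
By \eqref{led} and the short time estimate of $S$, also $\|W(t)\|_{W^{1,\infty}(B_4)}\le Ct^{-\beta}N_0$. Thus the terms $\cC W$, $P_0g$ and $\cR y$ in \eqref{ans} are bounded by $Ct^{-\beta}N_0$ in $W^{1,q}\cap W^{1,\infty}$, which is enough in all three cases. The term $v$ obeys the heat estimates.

The sources of $z$ are supported in $\overline\Sigma$. We use their $L^6$ norm for $\sigma\le1$ and their $L^1$ norm for $\sigma\ge1$. With $\lambda=j/2+(3-3/r)/2$ this gives
\[
\|\nabla^jz(t)\|_r\le CN_0\Big(t^{-\lambda}+\int_0^t\sigma^{-3/4}(1+\sigma)^{3/4-\lambda}\gamma_\beta(t-\sigma)\,d\sigma\Big).
\]
In the first case $\lambda>0$ and $\lambda+\beta>1$, so the right side is bounded. In the second case $\lambda,\beta>1/2$ and $\lambda+\beta>3/2$, so it is $O(t^{-1/2})$. In the third case $\lambda=2$, so it is $O(t^{-\beta})$ with $\beta=1/2+3/2q$. \qed

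\subsection{Proof of Corollary \ref{cor}}

Recall that $\|U_b\|=\sup_t(\|u_b\|_{L^{q_0}\cap L^\infty}+|\eta_b|+|\omega_b|)$, where we may assume $3/2<q_0<3$. The function $U(t)=T_b(t,0)U_0$ solves \eqref{lin} with $Z=\eta_b$ and $f=-(u_b\chi_\Omega+\eta_b\chi_B)\cdot\nabla U$. Let $q\ge6$ and $\beta=1/2+3/2q\le3/4$. By Duhamel's formula and \eqref{T},
\[
\|\nabla U(t)\|_\infty\le C_qt^{-\beta}\|U_0\|_q+C\|U_b\|\int_0^t\min\{\sigma^{-3/4},\sigma^{-1/2-3/2q_0}\}\|\nabla U(t-\sigma)\|_\infty\,d\sigma,
\]
with $C$ independent of $q$. The quantity $\sup_{\tau<t}\tau^\beta\|\nabla U(\tau)\|_\infty$ is finite by the local $W^{2,q}$ estimate in \cite[Section 3.5]{Hi24}. Since $q_0<3$, the convolution of the kernel with $\tau^{-\beta}$ is at most $Ct^{-\beta}$, uniformly in $\beta$. So $\|\nabla U(t)\|_\infty\le Ct^{-\beta}\|U_0\|_q$ for small $\|U_b\|$.

It follows that $\|f(\tau)\|_3\le C\tau^{-\beta}\|U_0\|_q$, and a second use of Duhamel's formula gives $\|\nabla U(t)\|_q\le Ct^{-1/2}\|U_0\|_q$. Interpolate with the case $q=r=3$, and compose with the estimates for $j=0$; both are in \cite[Theorem 2.1]{Hi24}. \qed

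\section{Stability of the basic motion}\label{s-stab}

We prove Theorem \ref{th-stab}. Put $\alpha=1-3/q$ and
\[
N(U)=\sup_{t>0}n_U(t)+\sup_{0<t\le1}\|U(t)\|_{L^3+L^p}.
\]
Let $\Lambda U$ be the right side of \eqref{mild}. The frame satisfies $\|Z\|\le C(\varepsilon+N(U))$, so Theorem \ref{th-lin} applies when $\varepsilon$ and $N(U)$ are small.

\subsection{Bounds}

\begin{lemma}\label{l-duh}
If $\|F(\tau)\|_{q,\infty}\le M\tau^{-1+3/2q}$ and $V(t)=\int_0^tG(t,\tau)F(\tau)\,d\tau$, then $n_V\le CM$.
\end{lemma}

\begin{proof}
By real interpolation, \eqref{G} holds with $\|F\|_{q,\infty}$ on the right if $r>q$. This gives the bounds in $L^p$ and $L^\infty$, since $q>3$. Let $|x-x'|=\ell$ and $\sigma=t-\tau$. Then
\[
|V(x,t)-V(x',t)|\le CM\int_0^t\min\{\sigma^{-1/2-3/2q},\,\ell\sigma^{-1-3/2q}\}\,\tau^{-1+3/2q}\,d\tau .
\]
The integral of the minimum over $\sigma\in(0,\infty)$ is $C\ell^\alpha$; we use this for $\tau>t/2$. The minimum is also at most $\ell^\alpha/\sigma$; we use this for $\tau<t/2$. Both parts are bounded by $CM\ell^\alpha t^{-1+3/2q}$.
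\end{proof}

Since $\eta$ is the mean of $U$ over $B$ and $U$ is rigid there,
\[
|U(x)-\eta|\le C\jx^\alpha[U]_\alpha,\qquad|\omega|\le C\min\{[U]_\alpha,\|U\|_p\}.
\]
Moreover $\jx^{\alpha-1}\in L^{q,\infty}$, and $\kappa\|\jx U_b\|_q\le\varepsilon$. So \eqref{FU} gives the key estimate
\begin{equation}\label{key}
\|F(U)\|_{q,\infty}\le C\big(\|U\|_p^2+\varepsilon[U]_\alpha\big)\le C(\varepsilon+n_U)\,n_U\,t^{-1+3/2q}.
\end{equation}
Because $\|U_b\|_\infty+\|\jx^\kappa U_b\|_p\le C\varepsilon$, we also have
\begin{equation}\label{key2}
\|F(U)\|_{\mathcal X}\le C(\varepsilon+\|U\|_\infty)\|U\|_{\mathcal X}\qquad\text{for $\mathcal X=L^3+L^p$ and for $\mathcal X=L^p$.}
\end{equation}
Now \eqref{T}, \eqref{G} and Lemma \ref{l-duh} yield
\[
N(\Lambda U)\le C_0\|U_0\|_3+C(\varepsilon+N(U))N(U).
\]
For small $\varepsilon,\delta$, the map $\Lambda$ therefore preserves the set $\mathcal M=\{U;\,N(U)\le2C_0\|U_0\|_3\}$.

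\subsection{Existence, uniqueness and decay}

The map $\Lambda$ depends on $U$ through the frame, so we measure differences in a weaker norm. Let $U,\widetilde U$ have frames $Z,\widetilde Z$. By \eqref{key2}, $\|F(\widetilde U)\|_p$ is locally integrable in time. Apply \eqref{pert} to each term of $\Lambda\widetilde U$ and use Fubini's theorem:
\[
(\Lambda U-\Lambda\widetilde U)(t)=\int_0^tG_Z(t,\tau)\big(F(U)-F(\widetilde U)-F_{Z-\widetilde Z}[\Lambda\widetilde U]\big)\,d\tau .
\]
Put $d=\|\jx^{-1}(U-\widetilde U)\|_p$. This controls $|\eta_U-\eta_{\widetilde U}|+|\omega_U-\omega_{\widetilde U}|$. By \eqref{FU} and \eqref{Gw},
\begin{equation}\label{diff}
\|\jx^{-1}(\Lambda U-\Lambda\widetilde U)(t)\|_p\le C\int_0^t\frac{e^{C(t-\tau)}}{(t-\tau)^{1/2}}\big(1+\|U\|_\infty+\|\widetilde U\|_\infty+\|\Lambda\widetilde U\|_p\big)\,d(\tau)\,d\tau .
\end{equation}
On $\mathcal M$ the bracket is at most $C(1+\delta\tau^{-1/2})$. In the metric $\sup_te^{-\lambda t}t^{1/2-3/2p}d(t)$, the Lipschitz constant of $\Lambda$ is then at most $C\delta+C(\lambda-C)^{-1/2}$. This is less than $1$ for small $\delta$ and large $\lambda$. The set $\mathcal M$ is complete in this metric by lower semicontinuity of $N$. So $\Lambda$ has a fixed point $U\in\mathcal M$.

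Let $\overline U(t)=T_Z(t,0)U_0$. By \eqref{T} and the density of $\cE$ in $X_3$, we have $n_{\overline U}(t)\to0$ both as $t\to0$ and as $t\to\infty$. By \eqref{key} and Lemma \ref{l-duh}, for small $\varepsilon,\delta$,
\[
\sup_{\tau<t}n_U\le\sup_{\tau<t}n_{\overline U}+\tfrac12\sup_{\tau<t}n_U .
\]
Hence $n_U\to0$ as $t\to0$. So $U$ is a mild solution, and \eqref{key2} shows that $U(t)\to U_0$ in $L^3+L^p$.

For $t\to\infty$, split the integral in \eqref{mild} at a fixed time $\tau_*$. The part over $(0,\tau_*)$ contributes $O(t^{-3/2q})$ to $n_U$, and the rest contributes at most $\frac12\sup_{\tau>\tau_*}n_U$. Letting $\tau_*\to\infty$ gives $\limsup n_U\le\frac12\limsup n_U$. Thus $n_U\to0$.

Inequality \eqref{diff} uses only the boundedness of the frames. So it holds on bounded intervals for any two mild solutions, and then the bracket is $o(\tau^{-1/2})$ as $\tau\to0$. This gives $d=0$ near $t=0$, and Gronwall's lemma gives $d=0$ for all $t$. Item 1 is proved.

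\subsection{Gradient estimates}

Assume $\|U_b\|_{**}\le\varepsilon$ and put
\[
N'=N'(U)=\sup_{t>0}\big(\|U\|_3+t^{1/2}\|\nabla U\|_3+t\|\nabla U\|_\infty\big).
\]
This controls $t^{1/2}\|U\|_\infty$. Suppose $N'<\infty$. Then $F(U)\nu$ is continuous across $\partial\Omega$, because $U$ and $U_b\cdot\nu$ are continuous and $(U-Z_U)\cdot\nu=0$. So $\dv F(U)$ is a function. We write it as $f'+f''$, where $f'$ is quadratic and $f''$ is linear in $U$. We have $|f'|\le C(|U||\nabla U|+\chi_B|\omega|^2)$. Apart from a term on $B$ of size $C\varepsilon|\omega|$,
\[
f''=U_b\cdot\nabla U+\kappa\,\omega\times U_b+(U-Z_U)\cdot\nabla U_b,
\]
with $\nabla U_b$ taken in $\Omega$ and in $B$ separately. Since $|\omega|+\jx^{-1}|U-Z_U|\le C\min\{\|U\|_\infty,\|\nabla U\|_\infty\}$, we get
\[
\|f'\|_2\le CN'^2\tau^{-3/4},\qquad\|f'\|_6\le CN'^2\tau^{-5/4},
\]
\[
\|f''\|_r\le C\varepsilon N'\tau^{-1}\quad(q_0\le r\le q),\qquad\|f''\|_r\le C\varepsilon N'\tau^{-1/2}\quad(q_0\le r\le3).
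\]

Label the three norms in $N'$ by their time weights $\theta=0,\frac12,1$. By \eqref{T}, $T(t,\tau)\PP$ maps $L^r$ into the norm $\theta$ with bound $C(t-\tau)^{-\theta+1/2-3/2r}$, provided $r\le3$ or $\theta=1$. We estimate the Duhamel integral as follows.
\begin{itemize}
\item For $f'$ use $r=2$, except that $r=6$ when $\theta=1$ and $\tau>t/2$. The result is $CN'^2t^{-\theta}$.
\item For $f''$ and $t\le2$ use $r=3$ and the bound with $\tau^{-1/2}$, except that $r=q$ when $\theta=1$ and $\tau>t/2$. The result is $C\varepsilon N't^{-\theta}$.
\item For $f''$ and $t>2$ use $r=q_0$, except that $r=q$ when $\theta=1$ and $\tau>t-1$. Put $\lambda=3/2q_0-1/2\in(0,1/2)$. The interval $(0,t/2)$ contributes $C\varepsilon N't^{-\theta-\lambda}\log t$. The interval $(t/2,t)$ contributes $C\varepsilon N't^{-\theta-\lambda}$ if $\theta<1$, and $C\varepsilon N't^{-1}$ if $\theta=1$.
\end{itemize}
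Hence $N'(\Lambda U)\le C\|U_0\|_3+C(\varepsilon+N')N'$. For small $\varepsilon,\delta$ the iterates $\Lambda^i0$ satisfy $N'\le C\|U_0\|_3$, and so does their limit $U$.

Continuity in $X_3$ follows from the bounds for $f',f''$; at $t=0$ we also use $\|U\|_6=o(t^{-1/4})$, which comes from item 1. Since $f'\in L^1(0,\tau_*;L^2)$ and $f''\in L^1(0,\tau_*;L^{q_0})$, the splitting at $\tau_*$ shows as before that the three weighted norms tend to zero as $t\to\infty$. Interpolation and $|\omega|\le C\|\nabla U\|_\infty$ complete the proof. \qed

\section{The critical case in a rotating frame}\label{s-end}

We prove Theorem \ref{th-end}. We look for a small flow $w$ with this property: when $w$ rotates with the ball, the secondary flow that it generates turns the ball at exactly the same rate. One spherical shell of flow has a small effect of this kind, but the effects of widely separated shells accumulate.

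\subsection{The gain}

Put $v=e_3\times x$, $\cL=\cL_v$ and $w\odot U=w\otimes U+U\otimes w$. Let $\mathfrak G$ be the group of the $16$ signed permutations of the coordinates that preserve the $x_3$-axis. It acts on vector fields by $U\mapsto RU(R^{-1}\cdot)$, and it multiplies $v$ by a sign. Call a field \emph{even} if it is invariant, and \emph{odd} if it is multiplied by the same sign as $v$. Then $\cL$ maps even fields to odd ones, and the only odd affine fields are the multiples of $v$.

Fix $\epsilon\le1/8$. Let $\mathcal W$ be the set of even solenoidal $w\in C_0^\infty(\R^3\setminus\{0\})$ with $|x||w|\le\epsilon$. It is invariant under $w\mapsto w^\lambda=\lambda^{-1}w(\cdot/\lambda)$. For $a\ge0$ let $\mathcal V_a$ be the space of solenoidal fields in $\dot H^1(\R^3)$ that are rigid on $B_a$, with no condition for $a=0$. Let $w\in\mathcal W$ vanish near $\overline{B_a}$. By Hardy's inequality,
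\[
\Big|\int w\odot U:\nabla\phi\Big|\le4\epsilon\|\nabla U\|_2\|\nabla\phi\|_2 .
\]
So the Lax-Milgram lemma gives a unique $U=U_a[w]\in\mathcal V_a$ with
\begin{equation}\label{st}
\int(\nabla U-w\odot U):\nabla\phi=-\int\cL w\cdot\phi\qquad(\phi\in\mathcal V_a).
\end{equation}
By uniqueness $U$ is odd. Hence $U=\mathsf g_a(w)v$ on $B_a$ if $a>0$, and $U=\mathsf g_0(w)v+O(|x|^2)$ near the origin if $a=0$. This defines the gain $\mathsf g_a(w)$.

Test \eqref{st} with $\phi=v\min\{a^{-3},|x|^{-3}\}$, letting the radius tend to zero when $a=0$. Since $\cL\phi=0$ and $-\Delta\phi=3a^{-4}v\,\delta_{\partial B_a}$, we get
\begin{equation}\label{gain}
8\pi\,\mathsf g_a(w)=\int w\cdot MU,\qquad M=2D(|x|^{-3}v)=-3|x|^{-5}\,x\odot v .
\end{equation}
Similarly let $Y[w]\in\mathcal V_0$ solve \eqref{st} with right side $\int w\odot v:\nabla\phi$. Then $Y[w]=\mathsf c(w)v+O(|x|^2)$, and $8\pi\,\mathsf c(w)=\int w\cdot M(v+Y[w])$.

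\begin{lemma}\label{l-shell}
There is $\widetilde w\in\mathcal W$ with $\mathsf g_0(\widetilde w)>0$ and $\mathsf c(\widetilde w)>0$.
\end{lemma}

\begin{proof}
Let $u\in C_0^\infty(\R^3\setminus\{0\})$ be solenoidal. Then
\[
\mathcal Q(u):=\int\Delta u\cdot M\cL u=-\sum_j\int\partial_ju\cdot(\partial_jM)\cL u .
\]
Indeed, the omitted term $\sum_j\int\partial_ju\cdot M\partial_j\cL u$ vanishes: it is half the derivative of $\sum_j\int\partial_ju\cdot M\partial_ju$ under rotations of $u$ about $e_3$, and this functional is invariant.

For $u=N^{-1}\rot(\theta\sin(Nx_2)e_3)$ with a fixed cut-off function $\theta$, we find
\[
N^{-2}\mathcal Q(u)\to\frac12\int\theta^2x_1\partial_2M_{11}\quad(N\to\infty),\qquad M_{11}=6x_1x_2|x|^{-5}.
\]
The limit is positive if $\theta\not\equiv0$ is supported near $e_1$. Choose this support disjoint from its other $15$ images under $\mathfrak G$, and sum the images of $u$. As $\mathcal Q$ is local and $\mathfrak G$-invariant, we obtain an even $u$ with $\mathcal Q(u)>0$.

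Next let $w_0=\rot(\vartheta(|x|)x_3v)$ with $0\le\vartheta\in C_0^\infty(0,\infty)$, $\vartheta\not\equiv0$. This field is even and axisymmetric, so $\cL w_0=0$ and $\int w_0\cdot M\cL u=0$. Since $\rot(Mv)=6|x|^{-5}x_3v$, we have $\int w_0\cdot Mv>0$. Take $w_1=\Delta u+Lw_0$ with $L$ so large that $\int w_1\cdot Mv>0$. As $s\to0$, we have $U_0[sw_1]=s\cL u+O(s^2)$ in $\dot H^1$. Therefore
\[
8\pi\,\mathsf g_0(sw_1)=s^2\mathcal Q(u)+O(s^3),\qquad8\pi\,\mathsf c(sw_1)=s\int w_1\cdot Mv+O(s^2).
\]
Take $\widetilde w=sw_1$ with $s>0$ small.
\end{proof}

\begin{lemma}\label{l-stack}
Let $w,\widetilde w\in\mathcal W$. Then $w+\widetilde w^\lambda\in\mathcal W$ for small $\lambda$, and
\[
\lim_{\lambda\to0}\mathsf g_0(w+\widetilde w^\lambda)=(1+\mathsf c(\widetilde w))\,\mathsf g_0(w)+\mathsf g_0(\widetilde w).
\]
\end{lemma}

\begin{proof}
The two supports are disjoint for small $\lambda$. Write $U_0[w+\widetilde w^\lambda]=U_0[w]+\lambda Y_\lambda(\cdot/\lambda)$. Then
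\[
\int\big(\nabla Y_\lambda-(w^{1/\lambda}+\widetilde w)\odot Y_\lambda\big):\nabla\phi=\int\widetilde w\odot\big(\lambda^{-1}U_0[w](\lambda\,\cdot)\big):\nabla\phi-\int\cL\widetilde w\cdot\phi .
\]
On the support of $\widetilde w$ we have $\lambda^{-1}U_0[w](\lambda\,\cdot)\to\mathsf g_0(w)v$ uniformly. So $Y_\lambda$ is bounded in $\mathcal V_0$. The support of $w^{1/\lambda}$ leaves every compact set, so $Y_\lambda$ converges weakly to $\mathsf g_0(w)Y[\widetilde w]+U_0[\widetilde w]$. All $Y_\lambda$ solve the homogeneous Stokes system in a fixed ball about the origin. Hence their gradients at the origin converge, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{th-end}}

By the two lemmas, we can add rescaled copies of $\widetilde w$ one after another, each raising the gain by at least $\mathsf g_0(\widetilde w)/2$. So there is $w\in\mathcal W$ with $\mathsf g_0(w)>1$.

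Solenoidal fields vanishing near the origin are dense in $\mathcal V_0$. Hence $U_a[w]\to U_0[w]$ weakly as $a\to0$, and $\mathsf g_a(w)\to\mathsf g_0(w)$ by \eqref{gain}. Since $\mathsf g_a(w)=\mathsf g_1(w^{1/a})$, we may rescale so that $w$ vanishes near $\overline{B_1}$ and $\mathsf g_1(w)>1$. The function $s\mapsto\mathsf g_1(sw)$ is continuous on $[0,1]$ and vanishes at $0$. After replacing $w$ by a multiple, we therefore have $\mathsf g_1(w)=1$.

Let $V=U_1[w]$, so that $V=v$ on $B$. By elliptic regularity $V$ is smooth in $\overline\Omega$. At infinity it is a Stokes flow with $V(-x)=-V(x)$. So its Stokeslet term vanishes and $\nabla^jV=O(|x|^{-2-j})$.

We finish with a classical device, usually attributed to Golovkin \cite{Go}. Insert the steady fields $w\pm sV$ in \eqref{weak}, where $\Gamma=0$ for a ball. The terms that are odd in $s$ add up to
\[
\pm s\Big(\int(\nabla V-w\odot V):\nabla\phi+\int\cL w\cdot\phi\Big),
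\]
which vanishes by \eqref{st}. So both fields solve \eqref{NS} with $u_*=0$ and the same external forces, namely those defined by the remaining terms. Take $U_b=w-sV$ and $U=2sV$. Then $U$ is a mild solution by Lemma \ref{l-dual}, and $\omega_U=2se_3$. Finally $\|\jx U_b\|_\infty\le2\epsilon+Cs$ and $\|U\|_3\le Cs$. Choose first $\epsilon$ and then $s$ small. \qed

\section{Periodic self-propelled motions}\label{s-per}

We prove Theorem \ref{th-per}. In this section $U=U_b$ and $Z=Z_{U_b}$. For small $\varepsilon_1$ we have $\|Z\|\le1/4$ and $\mathsf T\|Z\|\le1$. Fix $t$, and for $|x|>3$ put
\[
\xi(\sigma)=Q(t,t-\sigma)x+h(t,t-\sigma),\qquad
I_j(x)=\int_0^\infty\frac{\sigma^{-1/2}(1+\sigma)^{-j/2}}{(1+\sigma+|\xi(\sigma)|^2)^{4/3}}\,d\sigma\quad(j=0,1).
\]
The function $|\xi|$ is Lipschitz with constant $\sup\|Z\|$, and $\xi(0)=x$. In particular $|x|^{-8/3}\le CI_1\le CI_0$. All constants below are independent of $t$.

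\subsection{Estimates along the trajectory}

\begin{lemma}\label{l-occ}
For $S>0$ and $r\ge1$, the set $\{\sigma\in(0,S);\,|\xi(\sigma)|\le r\}$ has measure at most $CSr/|x|$.
\end{lemma}

\begin{proof}
First let $Z$ be constant. We may assume $r\le|x|/4$. The component of $\xi$ along the axis of rotation moves uniformly on a line, and the orthogonal component moves uniformly on a circle. (Without rotation, $\xi$ itself moves on a line.) One of these components starts at distance at least $|x|/2$ from the origin. Each of its visits to the ball of radius $r$ covers a length at most $2\pi r$. Each visit is preceded by its own stretch, of length at least $|x|/4$, from the starting point to the ball. This proves the claim.

In the periodic case $\xi(i\mathsf T)=\Theta^ix$ for a rigid motion $\Theta$ with $|\Theta0|\le1$. Write $\Theta$ as the time-$\mathsf T$ flow of a constant field $\bar a+\bar b\times x$ with $\mathsf T|\bar b|\le\pi$. Then $\mathsf T|\bar a|\le\frac\pi2|\Theta0|\le2$. The trajectory $\bar\xi$ of this field agrees with $\xi$ at the multiples of $\mathsf T$, so $||\xi|-|\bar\xi||\le3$. Apply the constant case with $r+3$.
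\end{proof}

\begin{lemma}\label{l-I}
We have $I_0\le C|x|^{-4/3}$, and $\||x|I_1\|_{L^r(|x|>3)}\le C$ for $11/4\le r\le10$.
\end{lemma}

\begin{proof}
The times with $|\xi|\ge|x|/2$ contribute at most $C|x|^{-5/3}$ to $I_0$ and $C|x|^{-8/3}\log|x|$ to $I_1$. Both are acceptable. The other times satisfy $\sigma\ge2|x|$, so they lie in dyadic intervals $(S,2S)$ with $S\ge|x|$. Put $\iota_S(x)=\int_S^{2S}(S+|\xi|^2)^{-4/3}d\sigma$. Lemma \ref{l-occ} with $r=2^i\sqrt S$, $i\ge0$, gives $\iota_S\le CS^{1/6}/|x|$. Summing $S^{-1/2}\iota_S$ over $S\ge|x|$ proves the bound for $I_0$.

For $I_1$ we must sum $b_S=|x|S^{-1}\iota_S\,\chi_{\{3<|x|\le S\}}$. We have just shown that $\|b_S\|_\infty\le CS^{-5/6}$. Since $x\mapsto\xi(\sigma)$ is an isometry, Minkowski's inequality gives $\|b_S\|_{3/2}\le CS^{2/3}$. By interpolation $\|b_S\|_r\le CS^{9/4r-5/6}$, which is summable for $r>27/10$.
\end{proof}

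\subsection{Proof of Theorem \ref{th-per}}

Let $\psi\in C_0^\infty(\{|x|>3\})$ and $\phi(\tau)=E(t,\tau)^*P_0\psi$, so that $(\partial_\tau+\Delta+\cL_Z)\phi=0$. We test \eqref{weak} with $\Pi\phi$. This is allowed after a cut-off at infinity, since $U(\tau)\in L^4\cap L^\infty$ and $\nabla^j\phi=O(|x|^{-3-j})$. As $\Pi\phi$ is constant near $\overline B$, the term with $\Gamma$ drops out and the viscous term equals $-\int U\cdot\Delta\Pi\phi$. Lemma \ref{l-Pi}, with time reversed, gives
\[
\frac d{d\tau}\langle U,\Pi\phi\rangle_\rho=\int(1-\chi_1)U\otimes U:\nabla\phi+O(\mu|\phi(\tau)|_\circ).
\]
Integrate over $(-\infty,t)$. The boundary term at $-\infty$ vanishes, because $\|\Pi\phi\|_{4/3}\to0$. The term at $t$ is $\int U(t)\cdot\psi+O(\mu\|P_0\psi\|_{C^1(\overline{B_2})})$. Thus $U=U^0+\mathcal N(U,U)$ in $|x|>3$, where
\[
\mathcal N(V,V')(t)=-\int_{-\infty}^tE(t,\tau)P_0\dv\big((1-\chi_1)V\otimes V'\big)(\tau)\,d\tau
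\]
and $U^0$ collects the $O$-terms. Estimating these by \eqref{ker}, for $\psi$ and for its first derivatives, we obtain
\[
|\nabla^jU^0(x,t)|\le C\mu\Big(|x|^{-3-j}+\int_0^\infty(1+\sigma+|\xi(\sigma)|^2)^{-2-j/2}d\sigma\Big)\le C\mu I_j(x).
\]

Splitting the integral into $|y-\xi|<|\xi|/2$ and its complement gives
\begin{equation}\label{cv}
\int(\sigma+|\xi-y|^2)^{-2-j/2}\langle y\rangle^{-8/3}dy\le C\sigma^{-(1+j)/2}(1+\sigma+|\xi|^2)^{-4/3}.
\end{equation}
Consider the map $V\mapsto U\chi_{\{|x|\le3\}}+(U^0+\mathcal N(V,V))\chi_{\{|x|>3\}}$. By \eqref{cv} and Lemma \ref{l-I}, the operator $\chi_{\{|x|>3\}}\mathcal N$ is bounded and bilinear for the norm $\sup_t\|\jx^{4/3}V\|_\infty$. So for small $\mu$ the map has a fixed point of size at most $C\mu$ in this norm.

The operator $\mathcal N$ is also bounded and bilinear on $L^\infty(\R;L^{3,\infty})$. This follows from the estimate of \cite{Me,Ya},
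\[
\Big\|\int_0^\infty e^{\sigma\Delta}P_0\dv F(\sigma)\,d\sigma\Big\|_{3,\infty}\le C\sup_\sigma\|F(\sigma)\|_{3/2,\infty},
\]
because the rigid motions in $E$ can be absorbed into $F$. Hence small fixed points in this space are unique. Since $U$ is one of them, $|U|\le C\mu\jx^{-4/3}$.

Now suppose $|\nabla u_b|\le\mu$. By \eqref{cv}, the times $\sigma=t-\tau>1$ contribute at most $C\mu^2I_1$ to $\nabla\mathcal N(U,U)$. For $\sigma<1$ we use the bound $|\dv((1-\chi_1)U\otimes U)|\le C\mu^2\langle y\rangle^{-4/3}$, and the contribution is at most $C\mu^2|x|^{-4/3}$. Thus $|\nabla u_b|\le C\mu\jx^{-4/3}$. The divergence is then bounded by $C\mu^2\langle y\rangle^{-8/3}$, so the times $\sigma<1$ contribute only $C\mu^2|x|^{-8/3}$. Altogether $|\nabla u_b|\le C\mu I_1$ for $|x|>3$, and Lemma \ref{l-I} gives $\|U_b\|_{**}\le C\mu$. \qed

\end{document}
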